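\documentclass[leqno,a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title{A short convergence proof for a semi-discrete scheme for the
stochastic Landau-Lifshitz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alouges, de Bouard and Hocquet proved that their linearly implicit scheme for
the stochastic Landau-Lifshitz equation converges in law, along a subsequence,
to a martingale solution. We give a short proof of this theorem under the same
hypotheses. The renormalization step is written with a Lagrange multiplier,
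which is bounded in $L^2$ by the triangle inequality. Its weak limit is then
determined by the constraint $|m|=1$, so that no expansion of the scheme is
needed.
\end{abstract}
{\small\textit{Mathematics Subject Classification---} Primary 60H15, 65M12;
Secondary 35K55, 82D40}

\section{Introduction}

The magnetization of a ferromagnet filling a bounded domain
$D\subset\mathbb{R}^3$ is a field $m$ of unit vectors. Since the work of Brown
\cite{Brown}, the effect of temperature on its motion has been described by a
random magnetic field. With the exchange energy alone, and a damping parameter
equal to one, this gives the Stratonovich equation
\begin{equation*}
\mathrm{d}m=\big(m\times\Delta m-m\times(m\times\Delta m)\big)\dd t
+m\times\circ\,(G\dd W),
\end{equation*}
with $\partial_nm=0$ on $\partial D$ and $m(0)=m_0$. Here $W=\sum_i\beta_ie_i$
is a cylindrical Wiener process, built from independent Brownian motions
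$\beta_i$ and an orthonormal basis $(e_i)$ of $L^2(D)^3$, and $G$ is a
Hilbert-Schmidt operator from $L^2(D)^3$ to $H^2(D)^3$. In terms of
\begin{equation*}
G_i:=Ge_i,\qquad B:=GW=\sum_i\beta_iG_i,\qquad
Su:=\sum_i(u\times G_i)\times G_i,
\end{equation*}
the It\^o form of the equation is
\begin{equation}\label{SLL}
\mathrm{d}m=\Big(\Delta m+m|\nabla m|^2+m\times\Delta m+\frac12Sm\Big)\dd t
+m\times\mathrm{d}B .
\end{equation}

Martingale solutions of equations of this type were constructed in \cite{BGJ},
and were obtained in \cite{BBNP} as limits of a nonlinear midpoint scheme.
Alouges, de Bouard and Hocquet \cite{ABH} adapted to \eqref{SLL} the tangent
plane method of \cite{AJ,A08}, in which each step consists of one linear problem
and a renormalization, and they proved its convergence. For finite dimensional
noise, the tangent plane method has also been applied after a transformation of
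the equation into a PDE with random coefficients \cite{GLT,GGL}. Recent work on
other schemes gives rates in one space dimension \cite{Soenjaya} and, for the
harmonic map flow, convergence on the original probability space to a relaxed
notion of solution \cite{LMR}.

Our aim is to simplify the proof of the theorem of \cite{ABH}. After an energy
estimate, that proof has three parts. Tightness comes from fractional Sobolev
estimates in time. The noise term is recovered through a discrete
Burkholder-Davis-Gundy inequality, the computation of a quadratic variation,
Kolmogorov's test and the martingale representation theorem. Finally the drift
is identified. The difficulty specific to the scheme lies in this last part,
because the renormalization does not disappear in the limit: it creates the
normal component of the It\^o correction $\frac12Sm$. In \cite{ABH} this is
shown by a second order expansion with four remainders, followed by a law of
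large numbers for the squared increments of the noise. General convergence
frameworks such as \cite{OPW} streamline the probabilistic steps, but leave the
consistency of each scheme to be checked.

We do not expand the renormalization. We write it exactly as a term
$-\tau\lambda^nm^{n+1}$, where $\tau$ is the time step, and observe that the
scalar $\lambda^n$ is bounded in $L^2$. In the limit it therefore adds a drift
parallel to $m$. Since the limit takes its values in the sphere, It\^o's formula
leaves only one possible value for this drift. Moreover, the scheme becomes an
It\^o equation without remainder, from which a mean square bound on its
increments is immediate. This single bound gives both the compactness and the
convergence of the stochastic integral, and none of the tools listed in the
previous paragraph is used.

Several ingredients are borrowed, although we prove what we need. The test
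function in the energy estimate is that of \cite{ABH}, and the decay of the
energy under renormalization comes from \cite{A97}. Writing a projection with a
multiplier, and computing the multiplier of a constrained diffusion by It\^o's
formula, are familiar in finite dimension \cite{CLV,LLV}. Extracting a limit at
rational times and comparing stochastic integrals with Riemann sums is
Skorokhod's method for stochastic differential equations \cite{Skorokhod}; see
also \cite[Chapter 2]{Krylov}, and \cite[Lemma 2.1]{DGT} for a related lemma in
infinite dimension. The test functions $m\times\phi$ are classical
\cite{Chen,AS}. Our contribution is the bound \eqref{lambda} on the multiplier,
and its use in place of a consistency analysis.

\paragraph{Notation.}
We fix $T>0$ and write $L^p$, $H^k$ for $L^p(D)^3$, $H^k(D)^3$. The symbols
$\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and inner product of square
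integrable scalar, vector or matrix fields on $D$. As in \cite{ABH}, we use that
$H^2\subset L^\infty$ continuously and $H^1\subset L^2$ compactly. This is all
we ask of $D$, and it holds if $\partial D$ is Lipschitz. Constants $C$ may
depend on $D,T,G,m_0$ and on the parameter $\theta$ below, but not on the time
step.

Since $\sum_i\|G_i\|_{L^\infty}^2<\infty$, the operator $S$ is the
multiplication by a bounded matrix field, and It\^o's isometry gives, for
progressively measurable $u$,
\begin{equation}\label{isometry}
\E\Big\|\int_s^tu\times\mathrm{d}B\Big\|^2
=\E\int_s^t\sum_i\|u\times G_i\|^2\dd r\le C\,\E\int_s^t\|u\|^2\dd r .
\end{equation}
Let $\Sigma:=\{u\in H^1:\ |u|=1\text{ a.e.}\}$. If $u\in\Sigma$ and
$\phi\in H^1\cap L^\infty$, then $u\times\phi\in H^1\cap L^\infty$, and the
product rule shows that
\begin{equation}\label{product}
\begin{gathered}
\|\nabla(u\times\phi)\|\le\|\phi\|_{L^\infty}\|\nabla u\|+\|\nabla\phi\|,\\
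\big(\nabla u,\nabla(u\times\phi)\big)=(\nabla u,u\times\nabla\phi),
\end{gathered}
\end{equation}
where $u\times\nabla\phi$ has columns $u\times\partial_k\phi$.

\section{Main result}

Let $\theta\in(\frac12,1]$ and $m_0\in\Sigma$. For $N\ge1$, put $\tau:=T/N$,
$t_n:=n\tau$ and $\xi^n:=B(t_{n+1})-B(t_n)$. The scheme of \cite{ABH} is the
following; we leave the dependence of the iterates on $N$ implicit.

\paragraph{Algorithm (*).}
{\itshape Start from $m^0:=m_0$. Given $m^n\in\Sigma$ with $n<N$, find $v^n$ in
\begin{equation*}
\mathbb{W}^n:=\{\varphi\in H^1:\ \varphi\cdot m^n=0\text{ a.e.}\}
\end{equation*}
such that, for all $\varphi\in\mathbb{W}^n$,
\begin{multline}\label{scheme}
(v^n-m^n\times v^n,\varphi)+2\theta\tau(\nabla v^n,\nabla\varphi)\\
=-2\tau(\nabla m^n,\nabla\varphi)
+\Big((\Id-m^n\times)\big(m^n\times\xi^n+\tfrac\tau2Sm^n\big),\varphi\Big),
\end{multline}
and set $m^{n+1}:=(m^n+v^n)/|m^n+v^n|$.}

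\medskip
The left hand side of \eqref{scheme} is coercive on $H^1$, so $v^n$ exists and
is unique by the Lax-Milgram theorem. We have $|m^n+v^n|\ge1$, and on
$\{|z|\ge1\}$ the map $z\mapsto z/|z|$ coincides with the projection onto the
unit ball, which is $1$-Lipschitz. Hence $m^{n+1}\in\Sigma$ and
\begin{equation}\label{decay}
\|\nabla m^{n+1}\|\le\|\nabla(m^n+v^n)\| .
\end{equation}
To check measurability, add $k(m^n\cdot v^n,m^n\cdot\varphi)$ to the left hand
side of \eqref{scheme} and solve in the whole of $H^1$. The solution is
continuous in $(m^n,\xi^n)\in\Sigma\times H^2$, and tends to $v^n$ weakly in
$H^1$ as $k\to\infty$. Thus $v^n$ and $m^{n+1}$ are Borel functions of
$\xi^0,\dots,\xi^n$.

The drift in \eqref{SLL} has its usual weak meaning, which includes the Neumann
condition. For $u\in\Sigma$ and $f\in L^2$, the equality
$\Delta u+u|\nabla u|^2+u\times\Delta u=f$ means that, for all
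$\psi\in H^1\cap L^\infty$,
\begin{equation}\label{weak}
(f,\psi)=-(\nabla u,\nabla\psi)+\int_D|\nabla u|^2u\cdot\psi\dd x
+(\nabla u,u\times\nabla\psi).
\end{equation}

\begin{definition}[Martingale solution]\label{def}
A martingale solution of \eqref{SLL} consists of a filtered probability space
$(\tilde\Omega,\tilde{\mathcal F},\tilde{\mathbb P},(\tilde{\mathcal F}_t))$, a
cylindrical $(\tilde{\mathcal F}_t)$-Wiener process $\tilde W$, and a
predictable $H^1$-valued process $\tilde m$, such that almost surely:
\begin{enumerate}
\item $\tilde m\in\mathcal C([0,T];L^2)$, and $\tilde m(t)\in\Sigma$ for all
$t\in[0,T]$;
\item the drift $F:=\Delta\tilde m+\tilde m|\nabla\tilde m|^2
+\tilde m\times\Delta\tilde m+\frac12S\tilde m$ is in $L^1(0,T;L^2)$;
\item for all $t\in[0,T]$,
\begin{equation*}
\tilde m(t)=m_0+\int_0^tF\dd s+\int_0^t\tilde m\times(G\dd\tilde W).
\end{equation*}
\end{enumerate}
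\end{definition}

\begin{theorem}[Convergence of the algorithm]\label{main}
Let $m_N(t):=m^n$ for $t\in[t_n,t_{n+1})$, and $m_N(T):=m^N$. There are a
martingale solution $\tilde m$ of \eqref{SLL} and, on the same probability
space, processes $\tilde m_N$ distributed as $m_N$, such that along a
subsequence
\begin{equation}\label{conv}
\sup_{t\in[0,T]}\tilde\E\|\tilde m_N(t)-\tilde m(t)\|^2\longrightarrow0 .
\end{equation}
In particular, $\tilde m_N\to\tilde m$ in
$L^2(\tilde\Omega\times[0,T]\times D)^3$ along this subsequence.
\end{theorem}

This is \cite[Theorem 1]{ABH}, with the small addition that the convergence is
uniform in $t$. In Section \ref{sec:energy} we introduce the multiplier and
prove the a priori bounds. The limit $\tilde m$ is constructed in Section
\ref{sec:tight}. Section \ref{sec:integral} deals with the noise term, and
Section \ref{sec:limit} with the drift.

\section{Energy estimates}\label{sec:energy}

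Define a vector field $w^n\in\mathbb{W}^n$ and a scalar field $\lambda^n\ge0$ by
\begin{equation*}
v^n=m^n\times\xi^n+\tau w^n,\qquad |m^n+v^n|=1+\tau\lambda^n .
\end{equation*}
The linear problem \eqref{scheme} then reads
\begin{equation}\label{schemew}
\big((\Id-m^n\times)(w^n-\tfrac12Sm^n),\varphi\big)
+2(\nabla m^n+\theta\nabla v^n,\nabla\varphi)=0,
\quad\varphi\in\mathbb{W}^n,
\end{equation}
and the renormalization $(1+\tau\lambda^n)m^{n+1}=m^n+v^n$ reads
\begin{equation}\label{step}
m^{n+1}-m^n=\tau(w^n-\lambda^nm^{n+1})+m^n\times\xi^n .
\end{equation}

\begin{proposition}\label{energy}
For all $N\ge1$,
\begin{equation*}
\E\max_{0\le n\le N}\|\nabla m^n\|^2
+\E\sum_{n=0}^{N-1}\Big(\tau\|w^n\|^2+\tau\|\lambda^n\|^2
+\|\nabla v^n\|^2\Big)\le C .
\end{equation*}
\end{proposition}

The proposition rests on two pathwise inequalities, which we prove afterwards.

\begin{lemma}\label{onestep}
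Let $\mathcal E_n:=1+\|\nabla m^n\|^2$ and
$d_n:=2(\nabla m^n,m^n\times\nabla\xi^n)$. Then
\begin{gather}
\lambda^n\le|w^n|+\frac{|\xi^n|^2}{2\tau}\quad\text{a.e.\ in }D,
\label{lambda}\\
\mathcal E_{n+1}+\tfrac\tau2\|w^n\|^2+(\theta-\tfrac12)\|\nabla v^n\|^2
\le\mathcal E_n+C\big(\tau+\|\xi^n\|_{H^2}^2\big)\mathcal E_n+d_n .
\label{oneenergy}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{energy}]
The increment $\xi^n$ is a centered Gaussian variable, independent of
$\xi^0,\dots,\xi^{n-1}$ and hence of $m^n$. It satisfies
$\E\|\xi^n\|_{H^2}^2\le C\tau$ and $\E\|\xi^n\|_{H^2}^4\le C\tau^2$. By
induction on $n$, \eqref{oneenergy} shows that $\mathcal E_n$ is integrable,
that the $d_n$ are martingale differences with
$\E d_n^2\le C\tau\,\E\mathcal E_n$, and that
$\E\mathcal E_{n+1}\le(1+C\tau)\E\mathcal E_n$. Therefore
$\E\mathcal E_n\le C$, and by Doob's $L^2$ inequality
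\begin{equation*}
\E\max_{n\le N}\Big|\sum_{k<n}d_k\Big|
\le2\Big(\sum_{k<N}\E d_k^2\Big)^{1/2}\le C .
\end{equation*}
Now sum \eqref{oneenergy} over the first $n$ steps, and take the maximum over
$n$ and then the expectation. This gives the bounds on $\nabla m^n$, $w^n$ and
$\nabla v^n$. Finally, \eqref{lambda} and the fourth moment of $\xi^n$ give
$\E\|\lambda^n\|^2\le2\E\|w^n\|^2+C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{onestep}]
Drop the index $n$ and put $A:=m\times\xi$. Since $A\perp m$,
\begin{equation*}
1+\tau\lambda=|m+A+\tau w|\le\sqrt{1+|A|^2}+\tau|w|
\le1+\tfrac12|\xi|^2+\tau|w| ,
\end{equation*}
which is \eqref{lambda}. Next, the choice $\varphi=\tau w=v-A$ in
\eqref{schemew} gives
\begin{multline*}
\|\nabla(m+v)\|^2-\|\nabla m\|^2+\tau\|w\|^2+(2\theta-1)\|\nabla v\|^2\\
=2(\nabla m,\nabla A)+2\theta(\nabla v,\nabla A)
+\tfrac\tau2\big((\Id-m\times)Sm,w\big).
\end{multline*}
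By \eqref{product}, the first term on the right is $d_n$, and
$\|\nabla A\|^2\le C\|\xi\|_{H^2}^2\mathcal E_n$. By Young's inequality, the sum
of the other two terms is at most
\begin{equation*}
(\theta-\tfrac12)\|\nabla v\|^2+C\|\nabla A\|^2+\tfrac\tau2\|w\|^2+C\tau .
\end{equation*}
Together with \eqref{decay}, this proves \eqref{oneenergy}.
\end{proof}

Let $v_N$, $w_N$, $\lambda_N$, $m_N^+$ and $[t]$ be equal to $v^n$, $w^n$,
$\lambda^n$, $m^{n+1}$ and $t_n$ for $t\in[t_n,t_{n+1})$, and let $[T]:=T$.
Summing \eqref{step}, we obtain the exact equation
\begin{equation}\label{exact}
m_N(t)=m_0+\int_0^{[t]}F_N\dd s+\int_0^{[t]}m_N\times\mathrm{d}B,
\qquad F_N:=w_N-\lambda_Nm_N^+ .
\end{equation}
Proposition \ref{energy} gives $\E\int_0^T\|F_N\|^2\dd t\le C$. Hence, by the
Cauchy-Schwarz inequality and \eqref{isometry},
\begin{equation}\label{increments}
\E\|m_N(t)-m_N(s)\|^2\le C(|t-s|+\tau),\qquad s,t\in[0,T].
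\end{equation}

\section{Tightness}\label{sec:tight}

Thanks to \eqref{increments}, tightness is needed only at fixed times. We use
the theorems of Prokhorov and Skorokhod in the following form
\cite[Chapter 2]{DPZ}: a tight sequence of random variables in a Polish space
has a subsequence whose terms can be realized, with unchanged laws, on one
probability space where they converge almost surely.

\begin{proposition}\label{compact}
There is a filtered probability space carrying cylindrical Wiener processes
$\tilde W_N$ (each for its own filtration), a cylindrical
$(\tilde{\mathcal F}_t)$-Wiener process $\tilde W$ and a predictable
$L^2$-valued process $\tilde m$, with the following properties. Along a
subsequence, $G\tilde W_N\to G\tilde W$ almost surely in
$\mathcal C([0,T];H^2)$, and the output $\tilde m_N$ of Algorithm (*) driven by
$G\tilde W_N$ satisfies \eqref{conv}.
\end{proposition}

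\begin{proof}
Identify $W$ with $(\beta_i)_i$, let $Q:=[0,T]\cap\mathbb{Q}$, and consider
\begin{equation*}
Z_N:=\big(W,B,(m_N(q))_{q\in Q}\big)\in
\mathcal C([0,T])^{\mathbb N}\times\mathcal C([0,T];H^2)\times(L^2)^Q .
\end{equation*}
The law of $(W,B)$ is fixed. For each $q$, the sequence $m_N(q)$ is bounded in
mean square in $H^1$, hence tight in $L^2$. In a countable product, tightness of
the coordinates implies tightness. So, along a subsequence, there are copies
$\tilde Z_N$ of $Z_N$ that converge almost surely. The first two components of
$\tilde Z_N$ and of the limit have the law of $(W,GW)$, and we denote them by
$(\tilde W_N,G\tilde W_N)$ and $(\tilde W,G\tilde W)$. Since $m_N(q)$ is a Borel
function of $B$, the other components of $\tilde Z_N$ are almost surely the
$\tilde m_N(q)$. For $N$ outside the subsequence we simply take
$\tilde W_N:=\tilde W$; all limits below are along the subsequence.

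As $|\tilde m_N|=1$, the sequence $\tilde m_N(q)$ also converges in
$L^2(\tilde\Omega;L^2)$ for each $q\in Q$. Using \eqref{increments} and a finite
subset of $Q$ that is $\delta$-dense in $[0,T]$, we get
\begin{equation*}
\limsup_{N,N'\to\infty}\ \sup_{t\in[0,T]}
\tilde\E\|\tilde m_N(t)-\tilde m_{N'}(t)\|^2\le C\delta
\end{equation*}
for every $\delta>0$. This defines a process $\tilde m$ satisfying \eqref{conv}
and
\begin{equation}\label{limitincrements}
\tilde\E\|\tilde m(t)-\tilde m(s)\|^2\le C|t-s| .
\end{equation}

For each $t$, the increments of $\tilde W_N$ after time $t$ are independent of
$(\tilde W_N(r),\tilde m_N(r))_{r\le t}$. Independence of finite families is
preserved by convergence in probability, so the same holds for
$(\tilde W,\tilde m)$. Thus $\tilde W$ is a Wiener process for the filtration
generated by $(\tilde W,\tilde m)$ and, by continuity of its paths, for the
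usual augmentation $(\tilde{\mathcal F}_t)$ of this filtration. Finally
$\tilde m$ is adapted and continuous in probability, so it has a predictable
modification \cite[Chapter 3]{DPZ}.
\end{proof}

From now on we work on the new space and drop the tildes. We write
$B_N:=GW_N$ and $B:=GW$. All discrete quantities are those of Algorithm (*)
driven by $B_N$. Their laws are unchanged, and Section \ref{sec:energy} applies
to them with $B_N$ in place of $B$.

\section{Convergence of the stochastic integral}\label{sec:integral}

\begin{proposition}\label{integral}
For every $t\in[0,T]$,
\begin{equation*}
\int_0^{[t]}m_N\times\mathrm{d}B_N\longrightarrow\int_0^tm\times\mathrm{d}B
\quad\text{in }L^2(\Omega;L^2).
\end{equation*}
\end{proposition}

\begin{proof}
Fix $K\ge1$, let $s_k:=kt/K$, and set
\begin{equation*}
R_K(u,b):=\sum_{k<K}u(s_k)\times\big(b(s_{k+1})-b(s_k)\big).
\end{equation*}
By \eqref{isometry}, \eqref{increments} and \eqref{limitincrements},
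\begin{align*}
\E\Big\|\int_0^{[t]}m_N\times\mathrm{d}B_N-R_K(m_N,B_N)\Big\|^2
&\le C(K^{-1}+\tau),\\
\E\Big\|\int_0^{t}m\times\mathrm{d}B-R_K(m,B)\Big\|^2&\le CK^{-1}.
\end{align*}
The cross product is continuous from $L^2\times H^2$ to $L^2$, so
$R_K(m_N,B_N)$ tends to $R_K(m,B)$ in probability as $N\to\infty$. Since
$|m_N|=1$, this sequence is bounded in $L^4(\Omega;L^2)$, and it therefore
converges in $L^2(\Omega;L^2)$. Let $N\to\infty$ and then $K\to\infty$.
\end{proof}

\section{Identification of the limit}\label{sec:limit}

Let $\mathbb{L}^2$ denote the space of square integrable fields on
$\Omega\times[0,T]\times D$. By \eqref{conv} and \eqref{increments}, both $m_N$
and $m_N^+$ tend to $m$ in $\mathbb{L}^2$. These fields have unit length. By
dominated convergence, a polynomial in $m_N$ or $m_N^+$ multiplied by a fixed
element of $\mathbb{L}^2$ therefore converges strongly in $\mathbb{L}^2$. By
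Proposition \ref{energy}, along a further subsequence,
\begin{equation*}
\nabla m_N\rightharpoonup\nabla m,\qquad w_N\rightharpoonup w,\qquad
\lambda_N\rightharpoonup\lambda\qquad\text{weakly in }\mathbb{L}^2,
\end{equation*}
and consequently $F_N\rightharpoonup F:=w-\lambda m$.

Using Proposition \ref{integral}, we take the weak limit of \eqref{exact} in
$L^2(\Omega;L^2)$. For each $t$, almost surely,
\begin{equation}\label{limit}
m(t)=m_0+\int_0^tF\dd s+\int_0^tm\times\mathrm{d}B .
\end{equation}
The right hand side has continuous paths in $L^2$, and we take it as our version
of $m$. Then, almost surely, \eqref{limit} and $|m(t)|=1$ hold for all $t$. The
process $\int_0^tF\dd s$ is continuous and adapted by \eqref{limit}. So $F$,
which is almost everywhere the limit of its left difference quotients, has a
predictable representative. It remains to compute $F$.

\begin{proposition}\label{drift}
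For almost every $(\omega,t)$, the field $f:=F-\frac12Sm$ is equal to
$\Delta m+m|\nabla m|^2+m\times\Delta m$ in the sense of \eqref{weak}.
\end{proposition}

\begin{proof}
\textit{Step 1: the constraint gives the normal part.}
Let $\chi\in L^\infty(D)$ be scalar. It\^o's formula in the Hilbert space $L^2$
\cite[Chapter 4]{DPZ}, applied to \eqref{limit} and to the bounded quadratic
form $u\mapsto(\chi u,u)$, reads
\begin{multline*}
(\chi m(t),m(t))-(\chi m_0,m_0)
=2\sum_i\int_0^t(\chi m,m\times G_i)\dd\beta_i\\
+\int_0^t\!\!\int_D\chi\Big(2m\cdot F+\sum_i|m\times G_i|^2\Big)\dd x\dd s .
\end{multline*}
The left hand side vanishes because $|m|=1$, and the stochastic integrals vanish
because $m\perp m\times G_i$. Since $m\cdot Sm=-\sum_i|m\times G_i|^2$, we are
left with $\int_0^t\int_D\chi\,m\cdot f\dd x\dd s=0$ for all $t$, almost surely.
Letting $\chi$ run through a countable set of bounded functions dense in
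$L^2(D)$, we conclude that $m\cdot f=0$ almost everywhere.

\smallskip
\textit{Step 2: the linear problem gives the tangential part.}
Let $\phi\in H^1\cap L^\infty$ and take $\varphi=m^n\times\phi$ in
\eqref{schemew}. By \eqref{product},
\begin{multline*}
\big(w_N-\tfrac12Sm_N,(\Id+m_N\times)(m_N\times\phi)\big)
+2(\nabla m_N,m_N\times\nabla\phi)\\
=-2\theta\big(\nabla v_N,\nabla(m_N\times\phi)\big).
\end{multline*}
Multiply by a bounded measurable function of $(\omega,t)$ and integrate over
$\Omega\times[0,T]$. The right hand side tends to zero. Indeed,
$\nabla(m_N\times\phi)$ is bounded in $\mathbb{L}^2$, while
$\E\int_0^T\|\nabla v_N\|^2\dd t\le C\tau$ by Proposition \ref{energy}. In each
inner product on the left, the first factor converges weakly in $\mathbb{L}^2$
and the second strongly. Hence, for almost every $(\omega,t)$,
\begin{equation*}
\big(w-\tfrac12Sm,(\Id+m\times)(m\times\phi)\big)
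+2(\nabla m,m\times\nabla\phi)=0 .
\end{equation*}
This expression is continuous in $\phi$ for the $H^1$ norm, so by separability
the exceptional set can be chosen independent of $\phi$. Now
$w-\frac12Sm=f+\lambda m$, and $\lambda m$ drops out because it is orthogonal to
$(\Id+m\times)(m\times\phi)$. With $h:=\frac12(f-m\times f)$, we obtain
\begin{equation}\label{cross}
(m\times h,\phi)=(\nabla m,m\times\nabla\phi),\qquad\phi\in H^1\cap L^\infty .
\end{equation}

\smallskip
\textit{Step 3: conclusion.}
By Step 1, $h\perp m$ and $f=h+m\times h$. Let $\psi\in H^1\cap L^\infty$. Since
$m\cdot\partial_km=0$, the double cross product formula gives
\begin{equation*}
\partial_km\cdot\big(m\times\partial_k(m\times\psi)\big)
=|\partial_km|^2\,m\cdot\psi-\partial_km\cdot\partial_k\psi .
\end{equation*}
So \eqref{cross} with $\phi=m\times\psi$ becomes
\begin{equation*}
(h,\psi)=-(\nabla m,\nabla\psi)+\int_D|\nabla m|^2m\cdot\psi\dd x .
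\end{equation*}
Adding \eqref{cross} with $\phi=\psi$ yields \eqref{weak}.
\end{proof}

\begin{remark}
The relation $w_N\cdot m_N=0$ passes to the limit, so Step 1 says that
$\lambda=\frac12\sum_i|m\times G_i|^2$. The term $-\lambda m$ is thus the
contribution of the renormalization that is computed by expansion in
\cite[Section 6]{ABH}.
\end{remark}

\begin{proof}[End of the proof of Theorem \ref{main}]
The convergence \eqref{conv} is part of Proposition \ref{compact}. Items 2 and 3
of Definition \ref{def} follow from Proposition \ref{drift}, from
$F\in\mathbb{L}^2$ and from \eqref{limit}. We also know that $m$ has continuous
paths in $L^2$ and unit length. We still have to check that it lies in $H^1$ at
all times.

The function $u\mapsto\|\nabla u\|^2$, extended by $+\infty$ outside $H^1$, is
lower semicontinuous on $L^2$, and $m_N(q)\to m(q)$ almost surely for all
$q\in Q$. By Fatou's lemma and Proposition \ref{energy},
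\begin{equation*}
\E\sup_{t\in[0,T]}\|\nabla m(t)\|^2=\E\sup_{q\in Q}\|\nabla m(q)\|^2
\le\liminf_{N\to\infty}\E\sup_{q\in Q}\|\nabla m_N(q)\|^2\le C .
\end{equation*}
After setting $m\equiv m_0$ on a null event, we thus have $m(t)\in\Sigma$ for
all $t$. Borel subsets of $H^1$ are Borel in $L^2$, so $m$ is predictable as an
$H^1$-valued process. Moreover
$\sum_i\|m\times G_i\|_{H^1}^2\le C(1+\|\nabla m\|^2)$ by \eqref{product}, so
the stochastic integral in \eqref{limit} is also an It\^o integral in $H^1$.
Hence $m$ is a martingale solution of \eqref{SLL}.
\end{proof}

\end{document}
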